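# Spin-glass phase of the random-field $p$-spin ferromagnet on regular random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $p$-body ferromagnetic Ising model in random fields has an equilibrium spin-glass phase on regular random graphs, and we determine for which $p$ and connectivity $c$ this happens. For Gaussian fields, spin-glass order occurs at some field and temperature if and only if $p\ge3$ and $c\ge3$. It persists for every ferromagnetic bias of the $\pm J$ couplings, and its upper critical field is asymptotic to $(p-1)(c-1)\sqrt{2/\pi}$ for large $c$. For $c=p\ge3$, an arbitrarily weak symmetric random field, bimodal or not, produces a spin-glass phase with zero magnetization. A gauge transformation shows that for $c\le p$ the free energy is independent of the bias at all temperatures and fields. The validity of the cavity method is not assumed.

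## 1. Introduction

The random-field Ising model with two-body ferromagnetic interactions has no spin-glass phase. Krzakala, Ricci-Tersenghi and Zdeborová [1] showed that on any lattice its spin-glass susceptibility is bounded by its ferromagnetic susceptibility, and Chatterjee [2] proved that its overlap concentrates in Gaussian fields. Both arguments use the positivity of connected correlations, which many-body interactions destroy.

Many-body ferromagnets without fields can be glassy in a metastable branch [3]. Matsuda, Nishimori, Zdeborová and Krzakala [4] found that random fields can make the glass the equilibrium state. Their evidence is a numerical solution of the cavity equations for $p=3$, $c=4$ and bimodal fields. They also argued, assuming the cavity method to be exact, that non-magnetized phases do not depend on the ferromagnetic bias $\rho$. Later cavity studies found glassy phases for hard parity constraints in a field, where connectivity two is exceptional [5], and for the random-field XY model [6].

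On the rigorous side, replica symmetry breaking is known for the antiferromagnet on regular random graphs in zero field [7]. The Mézard–Parisi formula has recently been proved for diluted even-spin and $K$-SAT models [8, 9], but it relies on an interpolation bound that is unavailable for ferromagnetic couplings. We know of no proof of the phase predicted in [4] for any $p$ and $c$.

Here we prove that this phase exists and go beyond the single ensemble in which it was seen. For Gaussian fields we find exactly which pairs $(p,c)$ have spin-glass order, with an explicit window of fields that is asymptotically sharp at its upper end (Theorem 1 and its corollary). For $c=p$, which includes a three-body ferromagnet in bimodal fields, we find a non-magnetized spin-glass phase extending down to zero field (Theorem 2). For $c\le p$ we prove the $\rho$-independence of the free energy, including inside the spin-glass phase (Theorem 3).

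The method is to show that replica symmetry would force the Bethe entropy of every set of spins to be nonnegative, and then to exhibit a set for which it is negative.

## 2. Formulation

### 2.1. Cavity method

Each of $N$ sites has $c$ sockets, and each of $M=cN/p$ interactions has $p$ ordered slots. Sockets are matched to slots uniformly at random. The Hamiltonian is

$$
\mathcal H=-\sum_aJ_aS_a-H\sum_i\sigma_iS_i,\qquad S_a=\prod_{i\in\partial a}S_i,\quad S_i=\pm1. \tag{1}
$$

The couplings are independent, with $J_a=1$ with probability $\rho\in[1/2,1]$ and $J_a=-1$ otherwise. The pure ferromagnet is $\rho=1$. The $\sigma_i$ are i.i.d., symmetric, of finite variance and not identically zero. "Gaussian" means standard Gaussian. We write $T=1/\beta>0$, $\langle\cdot\rangle$ for the Gibbs average, $\langle\cdot\,;\cdot\rangle$ for the Gibbs covariance and $\mathbb E$ for the disorder average.

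The spin-glass susceptibility is

$$
\chi_{\rm SG}=\frac1N\sum_{i,j}\mathbb E\langle S_i;S_j\rangle^2 .
$$

We say that there is *spin-glass order* if $\liminf_N\chi_{\rm SG}/N>0$. This implies replica symmetry breaking. Indeed, the thermal variance of the overlap $N^{-1}\sum_iS_i^1S_i^2$ is

$$
N^{-2}\sum_{i,j}\bigl(\langle S_i;S_j\rangle^2+2\langle S_i\rangle\langle S_i;S_j\rangle\langle S_j\rangle\bigr),
$$

and the second sum is nonnegative.

The replica-symmetric cavity equations [10] are

$$
h=H\sigma+\sum_{k=1}^{c-1}u_k,\qquad \tanh\beta u=\tanh(\beta J)\prod_{k=1}^{p-1}\tanh\beta h_k, \tag{2}
$$

with independent variables on each right-hand side. A *fixed point* is a law $\pi$ of the bias $u\in[-1,1]$ that is reproduced by (2). It defines stationary messages $h_{i\to a}$, $u_{a\to i}$ on the infinite tree, in which messages arriving from different branches are independent. The spins of one interaction then have the law

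$$
b(S_1,\dots,S_p)\propto\exp\Bigl(\beta J\prod_kS_k+\beta\sum_kh_kS_k\Bigr). \tag{3}
$$

Since $e^{-2\beta|u|}\le e^{-2\beta}+\sum_ke^{-2\beta|h_k|}$ and $|u|\le\min(1,|h_k|)$, we have uniformly

$$
u=J\prod_k\operatorname{sgn}(h_k)\,\min(1,|h_1|,\dots,|h_{p-1}|)+O(T). \tag{4}
$$

We write $s(\cdot)$ for Shannon entropy and $I(X_1;\dots;X_n)=\sum_ks(X_k)-s(X_1,\dots,X_n)\ge0$.

### 2.2. Consequences of replica symmetry

We begin with the standard counting bound behind the entropy inequalities of Backhausz and Szegedy [11]. For a labelling of the sites by a fixed finite alphabet, let $\nu$ be the empirical law of the labels and $b$ that of the $p$-tuples of labels on interactions.

**Lemma 1.** *With probability tending to one, for all $(\nu,b)$ the number of labellings with these empirical laws is at most*

$$
\exp\Bigl(N\Bigl[\frac cp\,s(b)-(c-1)s(\nu)\Bigr]+\sqrt N\Bigr).
$$

*Proof.* The expected number is

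$$
\frac{N!}{\prod(N\nu)!}\cdot\frac{M!}{\prod(Mb)!}\cdot\frac{\prod(cN\nu)!}{(cN)!}.
$$

There are polynomially many pairs $(\nu,b)$, so Stirling's formula and Markov's inequality give the bound. ∎

In the rest of this subsection the parameters are fixed, and **$N$ runs along a sequence on which $\chi_{\rm SG}/N\to0$**. Two laws *agree asymptotically* if their total variation distance tends to zero in probability. Deleting or rewiring finitely many interactions reweights the Gibbs measure by a factor bounded above and below, and such reweighting preserves asymptotic agreement.

Messages on the finite graph are defined as follows. The map from $(h_1,\dots,h_p)$ to the magnetizations of (3) is a homeomorphism $\mathbb R^p\to(-1,1)^p$, being the mean map of an exponential family. Let $(h_{i\to a})_{i\in\partial a}$ be the preimage of $(\langle S_i\rangle)_{i\in\partial a}$, let $b_a$ be the law (3) with these fields, and define $u_{a\to i}$ by (2). The fields are tight because $|\langle S_i\rangle|\le\tanh\beta(H|\sigma_i|+c)$, a bound that survives conditioning on other spins. Let $\pi_N$ be the empirical law of the biases.

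**Lemma 2.** *(a) For independent uniform interactions $a,a'$, the Gibbs law of $(S_{\partial a},S_{\partial a'})$ agrees asymptotically with $b_a\otimes b_{a'}$.*

*(b) Along a subsequence, $\pi_N$ converges in law to a random fixed point $\pi$. Jointly, the neighbourhood of a uniform site, with its disorder and messages, converges in law to the tree defined by $\pi$.*

The proof uses Montanari's pinning argument [12] and is close in spirit to the work of Coja-Oghlan and Perkins [13].

*Proof.* For functions $f_k,g$ of the spins with $|g|\le1$, the Cauchy–Schwarz inequality bounds $\sum_k\langle f_k;g\rangle^2$ by the operator norm of the covariance matrix of the $f_k$. Hence

$$
\sum_k\langle f_k;g\rangle^2\le\Bigl(\sum_{k,l}\langle f_k;f_l\rangle^2\Bigr)^{1/2}. \tag{5}
$$

Take $f_k=S_k$. The right side is $o(N)$ in probability. So bounded reweighting, or conditioning on finitely many sampled spins, changes the magnetization of a uniform site by $o(1)$ on average.

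(a) Let $e_K$ be the mean entropy of the spins of a uniform interaction, given those of $K$ other independent uniform interactions. This sequence decreases in $[0,p\log2]$. Choose $K$ uniformly in $\{0,\dots,K_0-1\}$ and condition on the spins $\eta$ of $K$ uniform interactions. For $p$ further uniform interactions, the conditional information $I$ among their spin tuples has mean

$$
\mathbb E\sum_{j=0}^{p-1}(e_K-e_{K+j})=O(1/K_0).
$$

By Pinsker's inequality these tuples are independent given $\eta$, up to a mean error $O(K_0^{-1/2})$.

Arrange the sites of these $p$ interactions as the rows of a square array. Transposing the array gives a new graph with the same distribution. Now delete the $p$ interactions. Given $\eta$, the rows are nearly independent, by comparison with the original graph. The columns are nearly independent too, by comparison with the transposed graph. In particular, the spins within one row are nearly independent.

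Restoring the interactions shows that the conditional law of a row is close to a law of the form (3). By (5), its magnetizations are asymptotically the unconditional ones, so it is close to $b_a$, which does not depend on $\eta$. Average over $\eta$ and let $N\to\infty$, then $K_0\to\infty$.

(b) Let $B$ be the ball of radius $L$ around a uniform site $o$ in the graph $G$. It is a tree with high probability. Its unused boundary sockets occupy slots of interactions $a_1,\dots,a_r$. Exchange each of these sockets with the occupant $j_k$ of an independent uniform slot, belonging to an interaction $a_k'$, and call the result $G'$.

Outside an event of vanishing probability, this operation is a measure-preserving involution on (graph, root, list of slots). Thus, asymptotically, $G'$ has the original distribution, and the slots now occupied by the $j_k$ are uniform and independent of $(G',o)$.

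Let $R$ be the set of sites of $B$ and of the $a_k'$ in $G'$. Apply (a) to $G'$, and use (5) with $f_k$ the indicators of configurations of interactions. The tuples $S_{\partial a_k}$ are then asymptotically independent of each other and of $S_R$, with laws (3). After deleting the $a_k$, all their spins are asymptotically independent, with the cavity fields of $G'$.

Next reconnect each $a'_k$ to $j_k$. This reweights only $S_R$ and the $S_{j_k}$, so the other $p-1$ spins of each $a_k$ remain independent with the same fields. The graph obtained is $G$ without the $a_k$, and in it $B$ is isolated.

Restoring the $a_k$ shows that the Gibbs law on $B$ in $G$ agrees asymptotically with the tree measure whose boundary biases are those of $G'$ at $r$ uniform slots. Given $(G',o)$, these biases are i.i.d. from the empirical law of $G'$, which by (5) is asymptotically $\pi_N$. The disorder in $B$ is asymptotically independent of $\pi_N$, by the law of large numbers. Continuity of the inverse mean map shows that the messages inside $B$ obey (2) up to $o(1)$.

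Finally, pass to a subsequence on which $\pi_N$ converges in law to some $\pi$. Given $\pi$, a bias entering $o$ has limiting law $\pi$, by the definition of $\pi_N$. By the preceding paragraph its law is also the image of $\pi$ under (2). So $\pi$ is almost surely a fixed point. ∎

**Lemma 3.** *For any set $A$ of sites determined by the disorder,*

$$
\liminf_N\frac1N\,\mathbb E\Bigl[\sum_{i\in A}s(S_i)-\sum_aI(S_i:i\in\partial a\cap A)\Bigr]\ge0, \tag{6}
$$

*where the entropies refer to the Gibbs measure.*

The use of independent copies to sharpen a counting bound goes back to sofic entropy theory [14].

*Proof.* Replace the spins outside $A$ by $+1$, and let $\tilde\nu_i,\tilde b_a$ be the resulting Gibbs marginals. Label each site by its modified spins in $k$ independent replicas. By Lemma 2(a) and Chebyshev's inequality, the empirical laws of this labelling concentrate around

$$
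\bar\nu=\frac1N\sum_i\tilde\nu_i^{\otimes k},\qquad \bar b=\frac1M\sum_a\tilde b_a^{\otimes k}.
$$

Since the labelling exists, Lemma 1 gives $(c/p)s(\bar b)-(c-1)s(\bar\nu)\ge-o(1)$ in probability.

Concavity gives $s(\bar\nu)\ge kN^{-1}\sum_is(\tilde\nu_i)$. A sample of size $k$ from $\tilde b_a$ carries information about $a$ only through its histogram, so

$$
s(\bar b)\le \frac kM\sum_as(\tilde b_a)+2^p\log(k+1).
$$

Divide by $k$ and let $N\to\infty$, then $k\to\infty$. The resulting lower bound on $\sum_as(\tilde b_a)-(c-1)\sum_is(\tilde\nu_i)$ is (6). ∎

## 3. Phase diagrams

For Gaussian fields, let $\varphi$ be the density of $H\sigma$ and put

$$
\alpha=2\varphi(0)=\frac{\sqrt{2/\pi}}H,\qquad H_1=(c-1)\sqrt{2/\pi}.
$$

### 3.1. Two-body interactions, low connectivity and strong fields

**Proposition.** *At every $T>0$ we have $\chi_{\rm SG}/N\to0$ in each of these cases:*

1. *$p=2$, $\rho=1$ and the fields are Gaussian with $H>0$;*
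2. *$c\le2$, for any $p$, $\rho$ and field distribution;*
3. *the fields are Gaussian and $H>(p-1)H_1$, for any $\rho$.*

*Proof.* Case 1 is known [1, 2]. For any $p$, Gaussian integration by parts gives

$$
\chi_{\rm F}:=\frac1N\sum_{i,j}\mathbb E\langle S_i;S_j\rangle=\frac{T}{HN}\,\mathbb E\Bigl[\sum_j\sigma_j\sum_i\langle S_i\rangle\Bigr]\le\frac{T\sqrt N}H. \tag{7}
$$

For the two-body ferromagnet, the FKG inequality gives $0\le\langle S_i;S_j\rangle\le1$, so $\chi_{\rm SG}\le\chi_{\rm F}$.

For case 2 we adapt a coupling of Chen and Zhang [15]. Allow some interactions to be hard constraints $S_a=\pm1$, and consider two systems that differ only in the sign of one interaction $a$.

- If $a$ is soft, couple the two values of $S_a$ optimally. They differ with probability at most $t=\tanh\beta$. If they agree, the conditional measures coincide and we finish identically. Otherwise $a$ becomes hard, with opposite signs in the two systems.
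- If $a$ is hard, reveal its spins until the first disagreement, which must occur. Fixing that spin removes the discrepancy at $a$ and transfers it to the only other interaction containing the spin. If there is none, we finish identically.

Start with all interactions soft. Every disagreeing spin belongs to an interaction that became hard, and the mean number of these is at most $t/(1-t)$. Reversing a fixed spin $S_i$ changes at most two signs. Therefore $\sum_j|\langle S_i;S_j\rangle|\le1+2pt/(1-t)$, and $\chi_{\rm SG}$ is bounded.

For case 3, let $W_L$ be the length of the range of a bias on the tree when the spins at depth $L$ are fixed arbitrarily. The function $\bar u(x)=T\tanh^{-1}(\tanh\beta\tanh\beta x)$ increases from $-1$ to $1$, and $|\partial u/\partial h_k|\le\bar u'(h_k)$. Each $h_k$ ranges over $H\sigma_k+[U^-,U^+]$, where $U^\pm$ are independent of $\sigma_k$. Integration over $\sigma_k$ gives

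$$
\mathbb EW_{L+1}\le(p-1)\,2\varphi(0)\,\mathbb E(U^+-U^-)\le(p-1)(c-1)\alpha\,\mathbb EW_L.
$$

The factor is less than one. So the magnetization at the root becomes insensitive to the spins outside a large ball, and a second uniform site lies outside that ball with high probability. ∎

### 3.2. Many-body interactions in Gaussian fields

Define

$$
\Lambda(H)=(c-1)\bigl[1-(1-\alpha)^{p-1}\bigr]\exp\Bigl(-\frac{3c-4}{6H^2}\Bigr).
$$

**Theorem 1.** *Let $p,c\ge3$ and let the fields be Gaussian. For any compact set of fields on which $H\ge H_1$ and $\Lambda(H)>1$, there is $T_0>0$ such that spin-glass order holds on this set for all $T<T_0$ and all $\rho\in[1/2,1]$.*

The condition $H\ge H_1$ excludes ferromagnetic fixed points at zero temperature. The condition $\Lambda>1$ is a sufficient form of the de Almeida–Thouless instability [16]. It makes the tree of spins that flip together supercritical, and we apply Lemma 3 to the backbone of this tree.

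*Proof.* **The set of spins.** Call the site $j\in\partial a\setminus i$ with the smallest $|h_{j\to a}|$ the *parent* of $a\to i$. Every bias has depth at least $0$. The bias $a\to i$ has depth at least $\ell+1$ if its parent $j$ satisfies $|h_{j\to a}|<1$ and some bias $a'\to j$, $a'\ne a$, has depth at least $\ell$. These events decrease with $\ell$.

Let $n_\ell(i)$ count the biases of depth at least $\ell$ entering $i$, and set

$$
A_\ell=\{i:n_\ell(i)\ge2\}.
$$

On the tree, let $q_\ell$ be the probability that a bias has depth at least $\ell$. Cavity fields have densities bounded by $\varphi(0)$, so ties have probability zero, and these definitions pass to the limit in Lemma 2(b).

In (6), bound each $I$ below by the mutual information of the two spins with the smallest $|h_{i\to a}|$, when both lie in $A_\ell$. If spin-glass order fails, Lemmas 2 and 3 give a random fixed point with $\mathbb E\,\Theta_\ell(\pi)\ge0$ for every $\ell$, where

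$$
\Theta_\ell(\pi)=\mathbb E_\pi\Bigl[\mathbf 1_{o\in A_\ell}\Bigl(s(S_o)-\frac12\sum_{a\ni o}\mathbf 1_{E_a}I(S_o;S_{j_a})\Bigr)\Bigr].
$$

Here $j_a$ is the parent of $a\to o$. The event $E_a$ is that $j_a\in A_\ell$ and that $o,j_a$ carry the two smallest cavity fields entering $a$.

**The entropy at low temperature.** The biases entering $o$, their sum $U$ and the counts $n_\ell=n_\ell(o)$ do not depend on $\sigma_o$. Change variables by $H\sigma_o+U=Ty$. Then $s(S_o)=s_1(y)$, the entropy of a spin with mean $\tanh y$. With $\kappa=\int s_1(y)\,dy\in(0,\infty)$, the first term of $\Theta_\ell$ is

$$
\kappa T\,\mathbb E[\varphi(U)\mathbf 1_{n_\ell\ge2}]+O(T^2).
$$

For the second term, suppose that $n_\ell\ge2$ and that $a\to o$ has depth at least $\ell+1$, with parent $j$. Outside an event of probability $O(\delta)$, the number $x=|h_{j\to a}|$ lies in $[\delta,1-\delta]$, and the remaining $p-2$ fields exceed $x+\delta$ in absolute value.

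Keep $y$ bounded and let $T\to0$. By (4), $h_{o\to a}=Ty-u_{a\to o}$ has absolute value $x+o(1)$. Its sign is such that aligning every spin with its cavity field violates $a$. The law (3) therefore concentrates on the two configurations in which exactly one of $S_o,S_j$ opposes its cavity field. Hence $I(S_o;S_j)\to s_1(y)$.

The event $E_a$ also holds. The site $j$ receives a bias of depth at least $\ell$ from an interaction other than $a$. It receives a second one from $a$, because $a\to j$ has parent $o$ and $n_\ell\ge2$.

Discard all other contributions to the second term, which are nonnegative. Then remove the bound on $y$ and let $\delta\to0$. Uniformly in $\pi$, $\rho$ and $H$ in the compact set,

$$
\Theta_\ell\le\kappa T\,\mathbb E\bigl[\varphi(U)\mathbf 1_{n_\ell\ge2}(1-n_{\ell+1}/2)\bigr]+o(T).
$$

Now use $|U|\le c$, $\mathbb P(n_\ell\ge3)\ge q_\ell^3$ and

$$
\mathbf 1_{n_\ell\ge2}(2-n_{\ell+1})\le-\mathbf 1_{n_\ell\ge3}+n_\ell-n_{\ell+1}.
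$$

The differences telescope, and for fixed $L$ we obtain

$$
\sum_{\ell=1}^L\Theta_\ell\le\frac{\kappa T}2\Bigl[c\,\varphi(0)-\varphi(c)\sum_{\ell=1}^Lq_\ell^3\Bigr]+o(T). \tag{8}
$$

Suppose the theorem fails along a sequence $T\to0$, on which we may assume that $H$ and $\rho$ converge. For any $L$ we can choose fixed points that make the left side of (8) nonnegative. A subsequence converges to a fixed point of the zero-temperature recursion (4), and the $q_\ell$ converge as well. It therefore suffices to prove that $q_\ell\ge q_*>0$ at zero temperature, with $q_*$ depending only on $p,c,H$. Taking $L$ large then contradicts (8).

**Zero-temperature fixed points are symmetric.** Put $D(r)=\mathbb P(h>r)-\mathbb P(h<-r)$ and $d=\sup_{r\ge0}|D(r)|$. Since the biases are bounded and the field is Gaussian, $d<1$. By (4),

$$
\mathbb P(u>r)-\mathbb P(u<-r)=(2\rho-1)D(r)^{p-1},\qquad 0\le r<1.
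$$

Multiplying $u$ by an independent fair sign thus changes its distribution function by at most $d^{p-1}/2$ on $[-1,1]$. It changes the mean of any 1-Lipschitz function of $u$ by at most $d^{p-1}$.

We have $D(r)=\mathbb E\,k_r(u_1+\dots+u_{c-1})$, where $k_r(v)=\int_{r-v}^{r+v}\varphi$ is odd and $\alpha$-Lipschitz. Symmetrizing the biases one at a time gives

$$
d\le(c-1)\alpha\,d^{p-1}\le d^2,
$$

because $H\ge H_1$ and $p\ge3$. Hence $d=0$.

**Large depths have positive probability.** Let $w(v)=e^{-v^2/2H^2}$ and $\psi_\ell=\mathbb E[w(u);\,\text{depth}\ge\ell]$, so that $\psi_\ell\ge w(1)q_\ell$. A given one of the $p-1$ sites, with field of modulus $x$, is the parent with probability at least $(1-\alpha x)^{p-2}$. Bonferroni's inequality for its $c-1$ incoming biases gives

$$
\psi_{\ell+1}\ge(c-1)(p-1)\int_0^1w(x)(1-\alpha x)^{p-2}\,\mathbb E\Bigl[\sum_\pm\varphi(\pm x-u-V);\,\text{depth}(u)\ge\ell\Bigr]dx-pc^2q_\ell^2 .
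$$

Here $V$ is a sum of $c-2$ further independent biases. By symmetry $\mathbb EV=0$ and $\mathbb EV^2\le c-2$, so Jensen's inequality yields

$$
\mathbb E_V\sum_\pm\varphi(\pm x-u-V)\ge\alpha\,w(x)w(u)\,e^{-(c-2)/2H^2}.
$$

The weight $(p-1)\alpha(1-\alpha x)^{p-2}$ on $[0,1]$ has mass $1-(1-\alpha)^{p-1}$. It is decreasing, so its normalized second moment is at most $1/3$. A second use of Jensen's inequality gives

$$
\psi_{\ell+1}\ge\Lambda\psi_\ell-pc^2q_\ell^2.
$$

Keeping just one incoming bias gives $\psi_{\ell+1}\ge\Lambda\psi_\ell/(c-1)$, so every $q_\ell$ is positive. Since $\psi_{\ell+1}\le\psi_\ell$, we conclude that $q_\ell\ge(\Lambda-1)w(1)/(pc^2)$. ∎

**Corollary.** *Let the fields be Gaussian and $p\ge2$. The pure ferromagnet has spin-glass order for some $H,T>0$ if and only if $p\ge3$ and $c\ge3$. For $p\ge3$ and any $\rho$, the supremum $H_{\rm SG}$ of the fields with spin-glass order at some temperature satisfies*

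$$
\lim_{c\to\infty}\frac{H_{\rm SG}}{(p-1)(c-1)}=\sqrt{\frac2\pi}.
$$

*Proof.* Let $p,c\ge3$. At $H=H_1$ we have $\alpha=1/(c-1)\le1/2$, and

$$
\Lambda(H_1)\ge(2-\alpha)e^{-\pi(3\alpha-\alpha^2)/12}\ge\tfrac32e^{-5\pi/48}>1.08.
$$

So Theorem 1 applies on an interval of fields. For $H=(p-1)H_1/(1+\epsilon)$ with $0<\epsilon\le1$, we have $H\ge H_1$ and $\Lambda\to1+\epsilon$ as $c\to\infty$. The Proposition gives the converse statements. ∎

For $p=3$, $c=4$, the graph ensemble of [4], we have $H_1<2.4$ and $\Lambda(3.9)>1$. Since $\log\Lambda$ is concave in $\alpha$, there is low-temperature spin-glass order for $2.4\le H\le3.9$. There is none for $H\ge4.8$.

By (7), $\chi_{\rm F}=O(\sqrt N)$ throughout the phase, while $\chi_{\rm SG}$ is of order $N$. The two-body inequality $\chi_{\rm SG}\le\chi_{\rm F}$ thus fails by a power of $N$.

### 3.3. Bimodal and other weak fields at $c=p$

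The next result covers the bimodal fields $\sigma_i=\pm1$ of [4]. Its case $p=c=3$ is the random-graph version of the triangular plaquette model [17].

**Theorem 2.** *Let $c=p\ge3$, let the fields have any distribution allowed in section 2.1, and fix $0<\lambda_1<\lambda_2$. There is $T_0>0$ such that for $T<T_0$, $\lambda_1T\le H\le\lambda_2T$ and all $\rho\in[1/2,1]$, there is spin-glass order and the magnetization vanishes:*

$$
\mathbb E\Bigl\langle\Bigl(\frac1N\sum_iS_i\Bigr)^2\Bigr\rangle\to0.
$$

*Proof.* The magnetization vanishes by Theorem 3 below, whose proof uses only Lemma 1. Suppose that spin-glass order fails, and take $\pi$ from Lemma 2.

**Symmetry.** Theorem 3 gives $N^{-1}\sum_i\langle S_i\rangle^n\to0$ for every odd $n$. So for almost every $\pi$ the total field $H\sigma+u_1+\dots+u_c$ is symmetric. Near the origin, the $c$th power of the characteristic function of $u$ is therefore real, and by continuity so is the function itself. As $u$ is bounded, $\pi$ is symmetric.

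Lemma 3, with $A$ the set of all sites and $M=N$, gives $\mathbb E\,\Theta(\pi)\ge0$, where

$$
\Theta(\pi)=\mathbb E_\pi\bigl[s(S_1,\dots,S_p)-(p-1)s(S_1)\bigr]
$$

is computed from (3). We show that $\Theta<0$ for every symmetric fixed point when $T$ is small.

**An energy identity.** Multiply the first equation of (2) by the magnetization $m$ of the site and average. The $c$ incoming biases are exchangeable, so $\mathbb E[hm]=H\mathbb E[\sigma m]+(p-1)\mathbb E[um]$. Summing over the spins of an interaction gives

$$
\mathbb E\Bigl\langle\sum_{k=1}^p\bigl(h_k-(p-1)u_k\bigr)S_k\Bigr\rangle=pH\,\mathbb E[\sigma m]=O(T), \tag{9}
$$

where $u_k$ is the bias from this interaction to spin $k$.

Put $x_0=1$, $x_k=|h_k|$ and $v_k=\min\{x_j:0\le j\le p,\ j\ne k\}$. Let $y_1\le\dots\le y_p$ be $x_1,\dots,x_p$ in increasing order. Assign fair signs to zero fields. By symmetry, $\varepsilon=J\prod_k\operatorname{sgn}h_k$ is a fair sign independent of the $x_k$.

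Let $X$ consist of the $k\ge1$ with $S_k\ne\operatorname{sgn}h_k$, together with $0$ if the interaction is violated. Its Gibbs weight is $\exp(-2\beta\sum_{k\in X}x_k)$, subject to $(-1)^{|X|}=\varepsilon$. Let $\Delta$ be the excess of $\sum_{k\in X}x_k$ over its minimum under this constraint. Then $2\beta\langle\Delta\rangle\le p\log2$, since the left side is at most the entropy.

By (4), the sum in (9) equals

$$
\sum_{k=1}^p\bigl(x_k-(p-1)\varepsilon v_k\bigr)-2\sum_{k\in X\setminus\{0\}}\bigl(x_k-(p-1)\varepsilon v_k\bigr)+O(T).
$$

The first sum has mean $\mathbb E\sum_ky_k$. If $\varepsilon=1$, the second sum is at most $\Delta$. If $\varepsilon=-1$, it is at most $y_1+(p-1)y_2+p^2\Delta$. To see this, note that $\sum_{k\in X}x_k\le y_1+\Delta$, that $v_k\le y_2$ always, and that $v_k\le\Delta$ for $k\in X$ when $|X|\ge3$. Averaging over $\varepsilon$, we obtain from (9)

$$
\mathbb E\sum_{k=3}^p(y_k-y_2)\le CT. \tag{10}
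$$

**The cavity fields are of order $T$.** Let $g(r)=\mathbb P(|h|>r)$. The event $y_2\le r<y_p$ has probability at least $g(r)(1-g(r))^2$, so (10) gives

$$
\int_0^\infty g(1-g)^2\,dr\le CT.
$$

If $R$ is a median of $|h|$, monotonicity of $g$ then shows that $\beta(|h|-R)$ is tight as $T\to0$. Also $R\le c$ for small $T$.

Suppose that $\beta R\to\infty$ along a sequence. Then $|h|/R\to1$ in probability. By (4), along a subsequence $|u|/R$ converges in probability to a constant $v>0$. Equation (2) now shows that $h/R$ converges in law to $v$ times a sum of $c-1\ge2$ independent fair signs. The modulus of such a sum is not constant, a contradiction. Thus $\beta h$ is tight.

**The entropy is negative.** Along any sequence $T\to0$, extract a limit $z$ of $\beta h$. It is not identically zero, because $\beta h$ contains the independent nondegenerate summand $(H/T)\sigma$.

The law (3) converges to the law proportional to $\exp(\sum_kz_kS_k)$ on $\{\prod_kS_k=J\}$. There $S_1$ is determined by the other spins, so exchangeability gives

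$$
\Theta\to-\mathbb E\,I(S_2;\dots;S_p).
$$

The marginal law of $S_2,\dots,S_p$ is proportional to

$$
\exp\Bigl(Jz_1S_2\cdots S_p+\sum_{k\ge2}z_kS_k\Bigr).
$$

Since $p-1\ge2$, it is not a product law when $z_1\ne0$. The limit of $\Theta$ is therefore strictly negative, which proves the theorem. ∎

## 4. Gauge transformation

The transformation $S_i\to\tau_iS_i$, $\sigma_i\to\tau_i\sigma_i$, $J_a\to\tau_aJ_a$, with $\tau_a=\prod_{i\in\partial a}\tau_i$, preserves the Hamiltonian and the law of the fields. In [4] it is applied to the cavity equations, under the assumption that their solution is symmetric. For $c\le p$ we can apply it to the finite system and prove that symmetry. For $n$ replicas, put

$$
Q_n=\frac1N\sum_iS_i^1\cdots S_i^n.
$$

**Theorem 3.** *Let $p\ge3$ and $c\le p$. For all $T>0$, $H\ge0$ and $\rho\in[1/2,1]$:*

1. *$\mathbb E\log Z$ differs by $o(N)$ from its value at $\rho=1/2$;*
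2. *$\mathbb E\langle Q_n^2\rangle\to0$ for every odd $n$.*

Part 1 follows from the classical first-moment count for parity-check codes [18]. In part 2 the delicate case is $c=p$, where there are too few exact gauge symmetries and we use approximate ones.

*Proof.* If a law $b$ on $k$ bits has fixed parity and average marginal $\nu$, any one bit is determined by the others. Subadditivity and concavity give

$$
s(b)\le(k-1)s(\nu). \tag{11}
$$

**Part 1.** Apply Lemma 1 with sites and interactions exchanged, and count the sets of interactions that meet every site an even number of times. By (11), the exponent is at most $M(1-p/c)s(\nu)+o(N)\le o(N)$. So with high probability the incidence matrix has rank $M-o(N)$ over $\mathbb F_2$.

We can therefore prescribe $\tau_a$ freely on a set of $M-o(N)$ interactions. Any choice of couplings is then gauge equivalent to any other, up to $o(N)$ signs. Each such sign changes $\log Z$ by at most $2\beta$, which proves part 1.

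**Many nearly orthogonal gauges.** Let $\mathcal N_\delta$ be the set of $\tau$ with $\tau_a=-1$ for at most $\delta M$ interactions. We claim that for any $\epsilon\in(0,1)$ and $K>0$ there are $\delta\ge0$ and $\gamma>K\delta$ with the following property. With high probability, some family $\mathcal F\subset\mathcal N_\delta$ has

$$
|\mathcal F|\ge e^{\gamma N},\qquad|\tau\cdot\tau'|\le\epsilon N\quad\text{for distinct }\tau,\tau'\in\mathcal F. \tag{12}
$$

Let $B$ be the number of $z\in\mathcal N_{2\delta}$ with $|\sum_iz_i|>\epsilon N$. Each chosen $\tau$ excludes at most $B$ elements $\tau z$, so greedy selection gives $|\mathcal F|\ge|\mathcal N_\delta|/B$.

If $c<p$, take $\delta=0$. Then $|\mathcal N_0|\ge2^{N-M}$. Lemma 1 and (11) give $\log B\le(N-M)s_\epsilon+o(N)$, where $s_\epsilon<\log2$ is the entropy of a spin of mean $\epsilon$. This proves the claim.

If $c=p$, the rank estimate gives $\log|\mathcal N_\delta|\ge N\delta\log(1/\delta)-o(N)$. To estimate $B$, we bound $\Phi(b)=s(b)-(p-1)s(\nu)$ when odd parity has probability at most $2\delta$ and the mean $m$ of $\nu$ satisfies $|m|\ge\epsilon$.

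At $\delta=0$ we have $\Phi\le0$ by (11). Equality requires equal marginals and independence of any $p-1$ spins. It thus forces $m=m^{p-1}$, so $m=1$, or $m=-1$ with $p$ even. By compactness, for small $\delta$ only neighbourhoods of these points can give $\Phi>0$. For even $p$ the two are equivalent under $z\to-z$. We may therefore assume that the density $x$ of minus signs is small.

Let $\omega\le\min(2\delta,px)$ be the probability under $b$ of exactly one minus sign. Apply Gibbs' inequality with reference weight $1$ for no minus sign, $x$ for one, and $x^{k/2}$ for $k\ge2$. This gives

$$
s(b)\le\tfrac12(px+\omega)\log(1/x)+Cx.
$$

Write $x=\omega/p+x'$ with $x'\ge0$, and use $s(\nu)\ge x\log(1/x)$. Then

$$
\Phi\le\frac\omega p\Bigl(\log\frac1x+C\Bigr)+x'\Bigl(C-\frac{p-2}2\log\frac1x\Bigr)\le\frac{2\delta}p\Bigl(\log\frac1\delta+C'\Bigr).
$$

In the last step the second term is nonpositive because $x$ is small, and the first is bounded using $x\ge\omega/p$. We can thus take $\gamma=(1-2/p)\delta\log(1/\delta)-O(\delta)$, which exceeds $K\delta$ for small $\delta$. This proves (12).

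**Part 2.** Fix an odd $n$ and $m_0\in(0,1)$. Take $\epsilon=m_0^2/2$ and $K=2n\beta$, and condition on the graph and couplings. Put $Y_i=S_i^1\cdots S_i^n$. Let $Z_\tau(\sigma)$ be the $n$-replica partition function restricted to $|\tau\cdot Y|\ge m_0N$, and let $Z_{\mathbf 1}$ denote the case $\tau_i\equiv1$.

If a given $Y$ satisfies this restriction for $k$ members of $\mathcal F$, the Cauchy–Schwarz inequality and (12) give $(km_0)^2\le k+k^2\epsilon$, so $k\le2/m_0^2$. Hence

$$
\sum_{\tau\in\mathcal F}Z_\tau(\sigma)\le\frac2{m_0^2}Z(\sigma)^n.
$$

Because $n$ is odd, transforming all replicas sends $Y$ to $\tau Y$. It changes at most $\delta M$ couplings, so

$$
Z_\tau(\sigma)\ge e^{-2n\beta\delta M}Z_{\mathbf 1}(\tau\sigma).
$$

Apply Jensen's inequality to the average over $\mathcal F$, and use that $\tau\sigma$ has the law of $\sigma$. Since $M\le N$,

$$
\mathbb E_\sigma\log Z_{\mathbf 1}\le n\,\mathbb E_\sigma\log Z-(\gamma-K\delta)N+O(1).
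$$

Both logarithms have variance $O(N)$ in $\sigma$, by the Efron–Stein inequality. Therefore $\langle\mathbf 1_{|Q_n|\ge m_0}\rangle=Z_{\mathbf 1}/Z^n\to0$ in probability. As $m_0$ is arbitrary, part 2 follows. ∎

Combining Theorems 1 and 3, the Gaussian spin-glass phase is non-magnetized, with a $\rho$-independent free energy, whenever $3\le c\le p$.

## 5. Conclusion

We have proved that many-body interactions and random fields together produce equilibrium spin-glass order in a purely ferromagnetic Ising model. For Gaussian fields this happens exactly when $p\ge3$ and $c\ge3$.

The proof shows why three-body interactions suffice. A small perturbation of the cavity fields is amplified by a factor of about $(p-1)(c-1)\alpha$, whereas ferromagnetic fixed points are already excluded when $(c-1)\alpha\le1$. This leaves a window of fields, which closes at $p=2$. For $c=p$ the phase also exists for bimodal fields, has zero magnetization, and reaches down to zero field.

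Three questions remain open. For $c>p$ we have proved spin-glass order for every $\rho$, but not that the magnetization vanishes exactly or that the free energy is independent of $\rho$. Our bimodal result concerns $c=p$, so it does not cover the particular case $p=3$, $c=4$ computed in [4]. Finally, the argument does not decide between one-step and full replica symmetry breaking.
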